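# All-order Baik–Rains asymptotics for the stationary O'Connell–Yor polymer, uniformly in the temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imamura and Sasamoto showed that, at fixed temperature, the free energy of the stationary O'Connell–Yor polymer converges in law to the Baik–Rains distribution. We prove an asymptotic expansion to all orders. It holds on the whole real line, uniformly from zero temperature up to the KPZ-equation regime, and we compute its first terms. The exact rate of convergence is $N^{-2/3}$ on the characteristic and $N^{-1/3}$ off it. For the stationary KPZ equation at the origin it is $t^{-1}$. We also prove pointwise convergence of the two-point function to the Prähofer–Spohn scaling function.

## 1. Introduction

### 1.1 The model

Let $B_0,B_1,\dots$ be standard Brownian motions and $\gamma_1,\gamma_2,\dots$ Gamma$(\alpha)$ variables, all independent. Put
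$$Z_0(t)=e^{B_0(t)+\alpha t},\qquad Z_j(t)=e^{B_j(t)}\Big(\frac1{\gamma_1\cdots\gamma_j}+\int_0^te^{-B_j(r)}Z_{j-1}(r)\,dr\Big).\tag{1}$$
Write $H_j=\log Z_j$ and $u_j=H_j-H_{j-1}$. Then $Z_n(\tau)$ has the law of the partition function $Z_N(\tau,\alpha)$ of [IS], with $N=n+1$.

Let $K_{\rm Ai}$ be the Airy operator on $L^2(s,\infty)$ and $F_{\rm GUE}(s)=\det(1-K_{\rm Ai})$. Let $\mathcal B_b=\mathcal B_b^{(1)}+\mathcal B^{(2)}_b$, where
$$\mathcal B^{(1)}_b(x)=e^{b^3/3-bx},\qquad \mathcal B_b^{(2)}(x)=-\int_0^\infty e^{by}\mathrm{Ai}(x+y)\,dy.$$
The function
$$\mathcal R(s;a,b)=\sum_{(i,j)\ne(1,1)}\int_s^\infty\mathcal B_b^{(i)}\mathcal B_{-a}^{(j)}+\int_s^\infty\big((1-K_{\rm Ai})^{-1}K_{\rm Ai}\mathcal B_b\big)\mathcal B_{-a}$$
is entire in $a,b$. In the normalization of [IS], the Baik–Rains distribution [BR] is
$$F_{\rm BR}(s;\omega)=\partial_s\nu(s,\omega),\qquad \nu(s,\omega)=F_{\rm GUE}(s)\big(s-\omega^2-\mathcal R(s;\omega,\omega)\big).$$
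It is even in $\omega$. We write $g(\omega)$ for its variance.

### 1.2 Previous results

* Imamura and Sasamoto [IS, §5] gave an exact formula for the law of $H_n(\tau)$. They deduced convergence to $F_{\rm BR}$ for fixed $\tau/N$, without a rate. Borodin, Corwin, Ferrari and Vető [BCFV] proved the corresponding limit for the KPZ equation, also without a rate.
* The order of the variance is known at fixed temperature [SV] and at intermediate disorder [MSV]. Landon and Sosoe [LS1, LS2] proved tail bounds, which upgrade the limit in [IS] to convergence of moments.
* There are process-level limit theorems, which are qualitative. See [V, DZ] and the recent account in [RSZZ].
* Finite-size corrections have been studied for non-stationary growth models [FF]. Higher-order expansions are known for determinantal soft-edge problems [Bo].
* The stationary two-point function is predicted to scale to $g''/4$ [PS, Sp]. This has been proved in the weak sense, that is, against test functions, for TASEP [FS, BFP] and for ASEP and the stochastic six vertex model [LS3].

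To my knowledge, no convergence rate, local limit theorem or pointwise limit of the two-point function has been proved for the stationary polymer.

### 1.3 New results

Let $\psi=\Gamma'/\Gamma$. Given $n\ge1$ and $\tau,\alpha>0$, define $\theta,\sigma,\mu,\omega$ by
$$n\psi'(\theta)=\tau,\qquad\sigma^3=-\tfrac n2\psi''(\theta),\qquad\mu=\tau\theta-n\psi(\theta),\qquad\omega=\sigma(\alpha-\theta).$$
Let $F$ be the distribution function of $X=(H_n(\tau)-\mu)/\sigma$. Set
$$\beta=\frac1\sigma,\qquad\delta=\frac1{\sigma\theta},\qquad\varepsilon=\max(\beta,\delta),\qquad p_j=\frac n{\sigma^j}\sum_{k\ge0}\frac1{(\theta+k)^j}.$$
Then $p_3=1$ and $0<p_j\le\delta^{j-3}$ for $j\ge4$. We give $\beta$ weight $1$ and $p_j$ weight $j-3$.

Since $\tau\asymp n(\theta^{-2}+\theta^{-1})$ and $\sigma^3\asymp n(\theta^{-3}+\theta^{-2})$, we have, with absolute constants,
$$\varepsilon\asymp\min(n,\tau^2/n)^{-1/3}.\tag{2}$$

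**Theorem 1.** There are $F_0=F_{\rm BR},F_1,F_2,\dots$ with the following properties.

**(a)** $F_j$ is a homogeneous polynomial of weight $j$ in $\beta,p_4,p_5,\dots$. Its coefficients are smooth functions of $(s,\omega)$ alone. For $j\geq1$ they and all their derivatives are $O(e^{-c|s|^{3/2}})$, locally uniformly in $\omega$.

**(b)** For all $m,A,R\ge1$ there are $C,\varepsilon_0>0$ such that, for all $(n,\tau,\alpha)$ with $\varepsilon\le\varepsilon_0$ and $|\omega|\le R$,
$$\Big|F(s)-\sum_{j<m}F_j(s,\omega)\Big|\le C\varepsilon^me^{-A|s|}\qquad\text{for all }s\in\mathbb R.\tag{3}$$

**(c)** If also $\tau\ge n^{1/2+\kappa}$ with $\kappa>0$, the same bound holds for $F'-\sum_{j<m}\partial_sF_j$. The constants then depend on $\kappa$ too.

**(d)** Define operators on functions $\varphi(s,\omega)$ by
$$T_3\varphi=\partial_\omega(\omega\varphi)-s\partial_s\varphi,\quad T_4\varphi=\partial_\omega\big((s+\omega^2)\varphi\big),\quad T_5\varphi=\partial_\omega(\omega^3\varphi)+sT_3\varphi-\partial_s^2\varphi.$$
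Then
$$F_1=-\frac{p_4}4\partial_sT_4\nu,\qquad F_2=\partial_s\Big[\frac{p_5}5T_5+\frac{p_4^2}{32}\big(T_4^2-4sT_3-4T_5\big)\Big]\nu.$$
The coefficient of $\beta^3$ in $F_3$ is $\frac23\zeta(3)\,\partial_s\big(T_3-3\omega\partial_\omega-3\omega^2\partial_s+\partial_s^3\big)\nu$.

In the scaling of [IS], the case $m=1$ recovers their limit theorem with error $O(N^{-1/3})$. By (2), the limit holds whenever $n\to\infty$ and $\tau/\sqrt n\to\infty$. By Brownian scaling, this covers every inverse temperature $\gg n^{-1/4}$ for a polymer of length $\asymp n$.

**Corollary 2 (exact rates).** Fix $\theta$ and $\omega$, and let $n\to\infty$. The Kolmogorov and total variation distances from $X$ to $F_{\rm BR}(\cdot\,;\omega)$ are $\asymp n^{-1/3}$ if $\omega\ne0$, and $\asymp n^{-2/3}$ if $\omega=0$.

**Corollary 3 (KPZ equation).** Let $h$ be the Cole–Hopf solution of $\partial_th=\frac12\partial_x^2h+\frac12(\partial_xh)^2+\xi$, started from a two-sided standard Brownian motion. Let $\sigma=(t/2)^{1/3}$. Then (3) holds for the law of $(h(x,t)+t/24+x^2/2t)/\sigma$, with $\omega=\sigma x/t$, $\varepsilon=\beta=1/\sigma$ and $p_4=p_5=\dots=0$. In particular, with $F_0=F_{\rm BR}(\cdot\,;0)$,
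$$\mathbb P\big(h(0,t)+\tfrac t{24}\le\sigma s\big)=F_0(s)+\frac{4\zeta(3)}{3t}\big(F_0'''(s)-sF_0'(s)\big)+O(t^{-4/3}),$$
and the $1/t$ term is not identically zero.

**Theorem 4 (two-point function).** Fix $\alpha,R>0$. Put
$$\chi=\psi'(\alpha),\qquad\sigma_0=\Big(\frac{-\tau\psi''(\alpha)}{2\chi}\Big)^{1/3},\qquad\ell=\frac{2\sigma_0^2}\chi\asymp\tau^{2/3}.$$
As $\tau\to\infty$, uniformly over integers $n$ with $|n-\tau/\chi|\le R\ell$,
$$\operatorname{Cov}\big(u_{n+1}(\tau),u_1(0)\big)=\frac\chi{4\ell}\,g''\Big(\frac{n-\tau/\chi}\ell\Big)+O(\tau^{-1}).$$

The exact formula we start from describes $X$ plus two independent Gumbel variables. We expand that smoothed law in complex discs (Sections 4 and 5). A local deconvolution lemma (Section 3) then removes the Gumbel variables.

## 2. Notation and cited results

Fix $m,A,R\geq1$. Unless stated otherwise, $C,c>0$ depend only on these numbers, and $\varepsilon$ is small. Put
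$$M=R+2,\qquad L=(\log1/\varepsilon)^{3/4},\qquad Y=\varepsilon^{-1/5}.$$
Thus $e^{CL}=\varepsilon^{-o(1)}$, while $e^{-cL^{3/2}}$ is smaller than every power of $\varepsilon$.

Let $r_k=1/(\sigma(\theta+k))\le\delta$ and $q_k=nr_k^3$. Then $\sum q_k=1$ and $p_j=\sum q_kr_k^{j-3}$, so $p_5\ge p_4^2$. Define
$$\Phi(w)=\tau w^2/2-n\log\Gamma(w),\qquad f(z)=\Phi(\theta+\beta z)-\Phi(\theta)-\mu\beta z.$$
The Weierstrass product gives
$$f(z)=n\sum_{k\ge0}\Big[\log(1+r_kz)-r_kz+\frac{r_k^2z^2}2\Big],\qquad f'(z)=\sum_kq_k\frac{z^2+r_kz|z|^2}{|1+r_kz|^2}.\tag{4}$$
For $|z|<1/\delta$ we have $f(z)=z^3/3+\sum_{j\ge4}(-1)^{j-1}p_jz^j/j$.

Let $Z(a,b)$ be $Z_n(\tau)$ with drift $\theta+\beta a$ in $Z_0$ and with Gamma parameter $\theta+\beta b$. Let $X(a,b)=(\log Z(a,b)-\mu)/\sigma$, so that $X=X(\omega,\omega)$.

We use three published results.

**(I) Burke property** ([OY], [SV, Theorem 3.3]). For each $t$, the $e^{-u_j(t)}$ are independent Gamma$(\alpha)$ variables. The process $H_1(t)-H_1(0)$ is a Brownian motion with drift $\alpha$.

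**(II) Laplace transform** ([BCFV, Theorem 2.1]). We apply that theorem with $n+1$ levels, drifts $(\theta+\beta a,0,\dots,0)$ and one boundary column with parameter $\theta+\beta b$. We then rescale its variables by $w\mapsto\theta+\beta w$. Put
$$S(w)=\frac{\pi\beta}{\sin\pi\beta w},\qquad G(z)=\frac{\Gamma(1+\beta(b-z))}{\Gamma(1+\beta(z-a))},\qquad E(z)=e^{f(z)-sz}G(z).$$
Let $n\ge8$, $s\in\mathbb R$ and $-1/\delta<a<b$. Let $\gamma_0$ be an independent Gamma$(\beta(b-a))$ variable. Then
$$D(s;a,b):=\mathbb E\exp\Big(-\frac{e^{\sigma(X(a,b)-s)}}{\gamma_0}\Big)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\mathcal C^k}\det[J(v_i,v_j)]\prod_{i=1}^k\frac{v_i-b}{v_i-a}\frac{dv_i}{2\pi i},\tag{5}$$
where
$$J(v,v')=\int S(z-v)\frac{E(z)}{E(v)}\frac{z-a}{(z-b)(z-v')}\frac{dz}{2\pi i}.$$
The contour $\mathcal C$ consists of two rays from a point $v_0\in(a,b)$ in the directions $e^{\pm4\pi i/5}$, and is oriented upward. The $z$-contour runs upward and is eventually vertical. It has $\mathcal C$ on its left, and the points $v+k\sigma$ $(k\ge1)$ and $b+k\sigma$ $(k\ge0)$ on its right.

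**(III) KPZ limit** ([IS, §6]; see also [BCFV, §6] and [GRSS, §3.2]). This is used only for Corollary 3. Let $N=n+1\to\infty$, $\tau=\sqrt{tN}+x$ and $\alpha=\sqrt{N/t}+\frac12$. Then $H_n(\tau)-C_N\Rightarrow h(x,t)$, where
$$C_N=N+\tau/2+x\sqrt{N/t}-\tfrac n2\log(N/t).$$

## 3. Two probabilistic lemmas

**Lemma 5.** If $|\omega|\le R$ and $x\ge L$, then $\mathbb P(|X|\ge x)\le4e^{-cx\sqrt L}$.

*Proof.* We use the identity of Rains and Emrah–Janjigian–Seppäläinen [EJS, LS1]:
$$\mathbb Ee^{(b-a)X(a,b)}=e^{f(b)-f(a)}\qquad(a,b>-1/\delta).\tag{6}$$
To verify it, write $\hat a=\theta+\beta a$ and $\hat b=\theta+\beta b$, and change the drift from $\hat a$ to $\hat b$ by the Cameron–Martin formula. This gives
$$\mathbb EZ(a,b)^{\hat b-\hat a}=e^{\tau(\hat b^2-\hat a^2)/2}\,\mathbb Ee^{(\hat b-\hat a)(H_n(\tau)-H_0(\tau))},$$
where $H$ is stationary with parameter $\hat b$. By (I) the last expectation is $(\Gamma(\hat a)/\Gamma(\hat b))^n$, which proves (6).

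Let $R\le\lambda\le1/(8\varepsilon)$. By (4), $|f|\le C\lambda^3$ on $[-4\lambda,4\lambda]$. By (1), $Z(a,b)$ is a sum of two positive terms, one not depending on $b$ and the other not depending on $a$. Since $\lambda\beta\le1$, the map $y\mapsto y^{\lambda\beta}$ is subadditive. So for $|a|,|b|\le3\lambda$,
$$\mathbb Ee^{\lambda X(a,b)}\le\mathbb Ee^{\lambda X(a,a+\lambda)}+\mathbb Ee^{\lambda X(b-\lambda,b)}\le2e^{C\lambda^3}.$$

Next, $X(a,b)$ is convex in $a$, so $-X\le-2X(\omega+\lambda,\omega)+X(\omega+2\lambda,\omega)$. Hölder's inequality and (6) give
$$\mathbb Ee^{-\lambda X/3}\le\big(\mathbb Ee^{-\lambda X(\omega+\lambda,\omega)}\big)^{2/3}\big(\mathbb Ee^{\lambda X(\omega+2\lambda,\omega)}\big)^{1/3}\le2e^{C\lambda^3}.$$
Hence $\mathbb P(|X|\ge x)\le4e^{C\lambda^3-\lambda x/3}$. Take $\lambda$ to be a small multiple of $\sqrt L$. ∎

Let $\mathcal E_1,\mathcal E_2$ be standard exponential variables, independent of each other and of $X$. Define
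$$\widetilde F(s)=\mathbb P\big(X-\beta\log(\mathcal E_1\mathcal E_2)\le s\big),\qquad\Gamma(1+x)^{-2}=\sum_{i\ge0}d_ix^i.$$
Formally $F=\Gamma(1+\beta\partial_s)^{-2}\widetilde F$. Identities of this kind, and the use of Hankel's integral for them, appear in [IS]. The next lemma is a quantitative version that needs only local information.

**Lemma 6 (local deconvolution).** Let $X$ be any real random variable, $s_0\in\mathbb R$ and $0<\beta\le\rho$. Suppose $\widetilde F$ extends holomorphically to $|s-s_0|<\rho$ and is bounded there by $B\ge1$. Then
$$\Big|F(s_0)-\sum_{i<m}d_i\beta^i\widetilde F^{(i)}(s_0)\Big|\le C_mB(\beta/\rho)^m.$$

*Proof.* Rescale so that $s_0=0$ and $\rho=1$. By Cauchy's estimates we may assume that $\beta$ is small. Let $\phi$ be the centered Gaussian density with standard deviation $\eta=\beta^{m+1}$. Put $F_\eta=F*\phi$ and $\widetilde F_\eta=\widetilde F*\phi$. The latter is entire, with $|\widetilde F_\eta(z)|\le e^{(\operatorname{Im}z)^2/2\eta^2}$.

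Take the Hankel contour made of the unit circle and the two sides of $(-\infty,-1]$. On two copies of it consider the measure $\prod_{i=1}^2e^{t_i}dt_i/(2\pi it_i)$, and let $\mathfrak h$ be its image under $w=\log t_1+\log t_2$. Then $\mathfrak h$ is supported in $\{\operatorname{Re}w\ge0,\ |\operatorname{Im}w|\le2\pi\}$, and
$$\int e^{-xw}\,d\mathfrak h=\Gamma(1+x)^{-2},\qquad|\mathfrak h|(\operatorname{Re}w>y)\le C\exp(-e^{y/2}).$$
We claim that for real $s$,
$$F_\eta(s)=\int\widetilde F_\eta(s-\beta w)\,d\mathfrak h(w).\tag{7}$$
The Fourier transforms of $\widetilde F_\eta'$ and $F_\eta'$ differ by the factor $\Gamma(1+i\beta\xi)^2$ and have Gaussian decay. Fubini's theorem therefore gives the derivative of (7). Both sides of (7) vanish as $s\to-\infty$, so the claim follows.

Let $|s|\le\beta^m$. The part $\operatorname{Re}w>1/(8\beta)$ of (7) is at most $C\exp(2\pi^2\beta^{-2m}-e^{1/(16\beta)})=O(\beta^m)$.

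On the remaining part, $z=s-\beta w$ satisfies $|\operatorname{Re}z|\le\frac14$ and $|\operatorname{Im}z|\le2\pi\beta$. In $\widetilde F_\eta(z)=\int\widetilde F(x)\phi(z-x)\,dx$, replace $[-\frac12,\frac12]$ by the other three sides of the rectangle of signed height $\operatorname{Im}z$. The vertical sides and the real half-lines contribute $O(Be^{-c/\eta^2})$. On the new horizontal side $z-x$ is real. Hence $\widetilde F_\eta(z)=\widetilde F(z)+O(B\eta)$.

By Taylor's formula,
$$\widetilde F(z)=\sum_{i<m}\widetilde F^{(i)}(0)\frac{(-\beta w)^i}{i!}+O\big(B\beta^m(1+|w|^m)\big).$$
Integrating against $\mathfrak h$ gives $F_\eta(s)=\sum_{i<m}d_i\beta^i\widetilde F^{(i)}(0)+O(B\beta^m)$. Finally, $F$ is monotone, so
$$F_\eta(-\beta^m)-e^{-1/(2\beta^2)}\le F(0)\le F_\eta(\beta^m)+e^{-1/(2\beta^2)}.\qquad∎$$

## 4. Continuation and truncation of the determinant

As in [FS, BCFV], we reach the stationary case by analytic continuation in $a,b$. From now on $|a|,|b|<R+1$.

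### 4.1 A family of trace class operators

Put $f_0(z)=z^3/3-sz$ and
$$W(z,v)=(z-v)S(z-v)\,\frac{e^{f(z)-z^3/3}G(z)}{e^{f(v)-v^3/3}G(v)}.$$
Define two complex measures:

* $m_+$ is $\frac{z-a}{z-b}\frac{dz}{2\pi i}$ on $M+i\mathbb R$, plus an atom of mass $-1$ at $b$.
* $m_-$ is $\frac{v-b}{v-a}\frac{dv}{2\pi i}$ on $-M+i\mathbb R$, plus an atom of mass $-1$ at $a$.

Let $\kappa_1(z,v)$ and $\kappa_2(z,v)$ both equal $1/(z-v)$, except that
$$\kappa_1(z,a)=\frac{b-a}{z-a},\qquad\kappa_2(b,v)=\frac{b-a}{b-v},\qquad\kappa_1(b,a)=\kappa_2(b,a)=1.$$
For $z,v$ on the two lines, and at the atoms, define vectors and linear functionals on $L^2(\mathbb R_+)\oplus\mathbb C^2$ by
$$\mathbf e_v=\big(e^{vx},0,\tfrac1{b-v}\big),\quad\mathbf e_a=(0,1,0),\quad\mathbf l_z=\big(e^{-zx},\tfrac1{z-a},0\big),\quad\mathbf l_b=(0,1,b-a).$$
They have bounded norms, and $\mathbf l_z(\mathbf e_v)=\kappa_2(z,v)$ in all four cases.

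For a function $U$ on the support of $m_+\otimes m_-$, let $\|U\|=\sup|U(z,v)|e^{-|z|-|v|}$ and
$$\mathsf A_s[U]=\iint U(z,v)\,e^{f_0(z)-f_0(v)}\kappa_1(z,v)\,\mathbf e_v\otimes\mathbf l_z\,dm_+(z)\,dm_-(v).$$
The exponential has Gaussian decay on both lines. So for $|\operatorname{Im}s|\le1$ the trace norms satisfy
$$\|\mathsf A_s[U]\|_1+\|\partial_s\mathsf A_s[U]\|_1\le Ce^{C|s|}\|U\|.\tag{8}$$
Expanding in exterior powers shows that $\det(1-\mathsf A_s[U])$ is the Fredholm series, with respect to $m_-$, of the kernel
$$(v,v')\mapsto\int U(z,v)\,e^{f_0(z)-f_0(v)}\kappa_1(z,v)\kappa_2(z,v')\,dm_+(z).\tag{9}$$

Let $\mathbf 1_Y$ be the indicator of $\{|\operatorname{Im}z|\le Y,\ |\operatorname{Im}v|\le Y\}$.

**Proposition 7.** $D$ extends holomorphically to the domain $|\operatorname{Re}s|<L+1$, $|\operatorname{Im}s|<1$, $|a|,|b|<R+1$. There,
$$D=\det\big(1-\mathsf A_s[W\mathbf 1_Y]\big)+O(e^{-cY^2}).\tag{10}$$
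For real $s$ in this domain, $\widetilde F(s)=\partial_s\partial_bD(s;a,b)|_{a=b=\omega}$.

### 4.2 Proof of Proposition 7

**Step 1: moving the contours.** Let $s$ and $a<b$ be real. Choose $x\in\{M,M+2\}$ at distance at least $1$ from $\operatorname{Re}v+\sigma\mathbb Z$, taking $x=M$ when possible. Moving the $z$-contour gives
$$\begin{aligned}J(v,v')={}&\int_{x+i\mathbb R}S(z-v)\frac{E(z)}{E(v)}\frac{z-a}{(z-b)(z-v')}\frac{dz}{2\pi i}-S(b-v)\frac{E(b)}{E(v)}\kappa_2(b,v')\\&-\sum_{\substack{z=v+k\sigma\\k\ge1,\ \operatorname{Re}z<x}}(-1)^k\frac{E(z)}{E(v)}\frac{z-a}{(z-b)(z-v')}.\end{aligned}\tag{11}$$
Note that $|S(w)|\le C/\operatorname{dist}(w,\sigma\mathbb Z)$.

Let $\mathcal V$ consist of the segment from $-M-iY$ to $-M+iY$ and the two rays $-M-t\pm i(Y+t)$, $t\ge0$. We deform $\mathcal C$ to $\mathcal V$ in each term of (5), in two stages.

First rotate the rays of $\mathcal C$ to the angles $\pm3\pi/4$, in all variables simultaneously. For $v,v'$ on one such wedge and $k\geq1$ we have $|v+k\sigma-v'|\ge c\sigma$. So no singularity is met, and Stokes' theorem applies.

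Then move each variable to $\mathcal V$ within the region $\operatorname{Re}v\le v_0$, $\operatorname{Re}v+|\operatorname{Im}v|=O(Y)$. Since $Y=o(1/\varepsilon)$, this region contains no pole of $1/E$, and $|v+k\sigma-v'|\ge c\sigma$ still holds in it. Only the simple pole $v=a$ is crossed.

Both stages need decay at infinity. For this purpose all parameters are fixed, and constants may depend on them. In closed sectors that avoid the real axis, Stirling's formula gives
$$\log|E(w)|=\tfrac12\tau\beta^2\operatorname{Re}(w^2)-(n+2)\beta\operatorname{Re}w\,\log|w|+O(|w|),$$
$$\operatorname{Re}(\log E)'(w)=\tau\beta^2\operatorname{Re}w-(n+2)\beta\log|w|+O(1).$$
In the swept region $\operatorname{Re}(v^2)\ge-C|v|$ for large $v$, so $1/E(v)$ decays superexponentially. For each of the $O(|v|)$ terms of the sum in (11), the second expression is negative on $[v,z]$ and is at most $-c|v|$ on $[v,v+1]$. Thus $J=O(e^{-c|v|})$, which justifies the deformations.

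Consequently $D$ is a Fredholm series on $\mathcal V\cup\{a\}$. The measure is $\frac{v-b}{v-a}\frac{dv}{2\pi i}$ on $\mathcal V$, with mass $-1$ at $a$. The kernel is $\widehat J(v,v')=J(v,v')$ for $v\in\mathcal V$, and $\widehat J(a,v')=(b-a)J(a,v')$.

If $v=a$ or $v$ is on the segment, the sum in (11) is empty and $\widehat J$ equals (9) with $U=W$. All entries of $\widehat J$ are holomorphic in $(s,a,b)$ in the stated domain.

**Step 2: uniform bounds.** We prove five estimates.

(i) *For $x\in\{M,M+2\}$, $\operatorname{Re}f(x+iy)\le C-y^2$.* By (4) and $\log(1+u)\le u$,
$$\operatorname{Re}f(x+iy)-f(x)\le-\frac{xy^2}2\sum_kq_k\frac{2+r_kx}{(1+r_kx)^2}\le-y^2.$$

(ii) *On the segment, $\operatorname{Re}f(v)\ge(\operatorname{Im}v)^2-C$.* This holds because $f(v)=v^3/3+O(\delta Y^4)$ there.

(iii) *On the rays, $\operatorname{Re}f(v)\ge cY|v|$.* On the upper ray, $\operatorname{Re}[(i-1)v^2]\ge|v|^2$ and $\operatorname{Re}[(i-1)v]=M-Y$. Also $|1+r_kv|^2\le1+r_k^2|v|^2\le2|v|^2/Y^2$. By (4),
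$$\frac d{dt}\operatorname{Re}f(v)\ge\sum_kq_k\frac{|v|^2(1-r_kY)}{|1+r_kv|^2}\ge\frac{Y^2}4.$$
Combine this with (ii). The lower ray is the complex conjugate.

(iv) *For $z$ in the sum in (11), $\operatorname{Re}[f(z)-f(v)]\le-cY|v|$.* Here $y=|\operatorname{Im}v|\ge\sigma/2$. For $w\in[v,z]$ with $u=\operatorname{Re}w$,
$$-\operatorname{Re}f'(w)=\sum_kq_k\frac{y^2-u^2-r_ku|w|^2}{|1+r_kw|^2}.$$
All numerators are nonnegative, since $-y\le u\le M+2$. On $[v,v+1]$ we have $y-|u|\ge Y/2$ and $-u\ge y/2$. There the numerator is at least
$$\tfrac12Yy+\tfrac12r_ky^3\ge\tfrac12Yy(1+r_k^2y^2),$$
and the denominator is at most $2(1+r_k^2y^2)$. So $\operatorname{Re}f$ decreases by at least $Yy/4$.

(v) *For all pairs $(z,v)$ that occur, $|G(z)/G(v)|\le Ce^{|z|+|v|}$.* In the region $-M-|\operatorname{Im}w|\le\operatorname{Re}w\le M+2$, both Gamma arguments of $G(w)$ lie in the sector $|\arg(\,\cdot-\frac12)|\le3\pi/4$. In that sector $\operatorname{Re}\psi\ge-C$ and $|\operatorname{Im}\psi|\le C$. So $\log|G|$ grows at rate at most $C\beta$ along rightward and vertical paths in the region. Such a path joins $v$ to $z$, except possibly for the bounded pair $(z,v)=(b,a)$.

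**Step 3: truncation.** Let $\widehat J^Y$ be (9) with $U=W\mathbf 1_Y$, extended by zero for $v$ on the rays. All rational factors in (11) are bounded, and $L=o(Y)$. So (i)–(v) give
$$|\widehat J|+|\widehat J^Y|\le Ce^{CL}e^{-|v|},\qquad|\widehat J-\widehat J^Y|\le e^{-cY^2}e^{-|v|}.$$
By Hadamard's inequality the Fredholm series converge uniformly. This gives the holomorphic extension. Replacing rows one at a time, the two series differ by at most
$$e^{-cY^2}\sum_{k\ge1}\frac{k^{1+k/2}}{k!}(Ce^{CL})^k\le\exp\big(-cY^2+Ce^{CL}\big).$$
Since $e^{CL}=o(Y)$, this proves (10).

**Step 4: the stationary limit.** Let $a=\omega<b$, $\lambda=\beta(b-a)$ and $V=e^{\sigma(X(a,b)-s)}/\mathcal E_1$. Differentiate the expectation in (5) and change variables in the $\gamma_0$-integral. This gives
$$\beta\,\Gamma(\lambda)\,\partial_sD=\mathbb E\big[V^\lambda e^{-V}\big].$$
As $b\downarrow a$, we have $\beta\Gamma(\lambda)\sim1/(b-a)$. By bounded convergence, the right side tends to $\mathbb P(\mathcal E_1\mathcal E_2\ge e^{\sigma(X-s)})=\widetilde F(s)$. ∎

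## 5. The expansion

The next bound retains the decay of the determinant as $s\to-\infty$. This is what makes the expansion valid on the whole line. Write $s_-=\max(-s,0)$.

**Lemma 8.** For $s_0\in\mathbb R$ there is $\rho=ce^{-C|s_0|}<1$ such that, if $|s-s_0|\le\rho$ and $\|U-1\|\le\rho$, then
$$|\det(1-\mathsf A_s[U])|\le C\exp\big(C|s_0|-c(s_0)_-^{3/2}\big).$$

*Proof.* We have
$$\frac{(z-a)(v-b)}{(z-b)(v-a)(z-v)}=\frac1{z-v}+\frac{b-a}{(b-z)(v-a)}.\tag{12}$$
So the $L^2(\mathbb R_+)$ block of $\mathsf A_{s_0}[1]$ is a rank one perturbation of $K(x,y)=K_{\rm Ai}(s_0+x,s_0+y)$. Extend $K$ by zero on $\mathbb C^2$. Then $\mathsf A_{s_0}[1]=K+\Pi$, where $\Pi$ has rank at most $5$ and $\|\Pi\|_1\le Ce^{C|s_0|}$.

Recall that $0\le K\le1$ and
$$\operatorname{tr}K=\int_{s_0}^\infty(x-s_0)\mathrm{Ai}(x)^2dx\ge c(s_0)_-^{3/2}.$$
Every trace class operator $T$ satisfies $|\det(1+T)|\le\exp(\operatorname{Re}\operatorname{tr}T+\frac12\|T\|_2^2)$. Hence
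$$|\det(1-K-\Delta)|\le e^{6-\frac12\operatorname{tr}K}\qquad\text{if }\|\Delta\|_1\le2.$$

Now let $\|\Delta\|_1\le1$. The function $\lambda\mapsto\det(1-K-\Delta-\lambda\Pi)$ is a polynomial of degree at most $5$. It obeys the last bound for $|\lambda|\le1/\|\Pi\|_1$. So its value at $1$ is at most $C(1+\|\Pi\|_1)^5e^{-\frac12\operatorname{tr}K}$ in modulus. By (8), for suitable $\rho$ we may take $\Delta=\mathsf A_s[U]-\mathsf A_{s_0}[1]$. ∎

**Expanding $W$.** Write $W=\sum_jW_j$ according to weight. Each $W_j$ is a polynomial in $z,v,a,b,\beta,p_4,\dots$. We have $W_0=1$, and $W_j(v,v)=0$ for $j\ge1$.

Put $\varrho=1+|z|+|v|$. Replace $(\beta,p_j)$ by $(t\beta,t^{j-3}p_j)$. The resulting function is holomorphic and bounded for $|t|\le c/(\varepsilon\varrho^4)$. So $|W_j|\le C\varepsilon^j\varrho^{4j}$.

Where $\mathbf 1_Y=1$, the quantity $\varepsilon\varrho^4$ is small, and so $|W-\sum_{j<m}W_j|\le C\varepsilon^m\varrho^{4m}$. Where $\mathbf 1_Y=0$, we have $1\le\varepsilon^m\varrho^{5m}$. Therefore $U_t=\sum_{j<m}t^jW_j$ satisfies
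$$\|W\mathbf 1_Y-U_1\|\le C\varepsilon^m,\qquad\|U_t-1\|\le C|t|\varepsilon\quad(|t|\varepsilon\le1).\tag{13}$$

**The coefficients.** For $j<m$, let $D_j(s;a,b)$ be the coefficient of $t^j$ in $\det(1-\mathsf A_s[U_t])$. It is holomorphic in $(s,a,b)$ and is a homogeneous polynomial of weight $j$. It does not depend on $m$, nor, by Cauchy's theorem, on $M$. Define
$$\widetilde F_j=\partial_s\partial_bD_j\big|_{a=b=\omega},\qquad F_j=\sum_{i\le j}d_i\beta^i\partial_s^i\widetilde F_{j-i}.\tag{14}$$
Section 6 shows that $F_0=F_{\rm BR}$.

**Proof of Theorem 1(a).** By homogeneity, the second bound in (13) holds for arbitrary complex $\beta,p_j$ with $|\beta|\le\varepsilon$ and $|p_j|\le\varepsilon^{j-3}$. So the following estimates bound each coefficient of $D_j$ separately.

Lemma 8 and Cauchy's estimate on $|t|\le c\rho/\varepsilon$ give
$$|D_j|\le C\varepsilon^j\exp\big(C|s_0|-c(s_0)_-^{3/2}\big)\qquad(|s-s_0|\le\rho).\tag{15}$$

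For large positive $s_0$, let $|s-s_0|\le1$ and $|t|\varepsilon\le1$. Move the two lines in $\mathsf A_s[U_t]$ to real parts $\pm\sqrt{s_0}$. The contribution of the pair of atoms has rank one and norm at most $Ce^{Cs_0}$. All the rest has trace norm $O(e^{-cs_0^{3/2}})$. Hence
$$\det(1-\mathsf A_s[U_t])=1-U_t(b,a)e^{f_0(b)-f_0(a)}+O(e^{-cs_0^{3/2}}).\tag{16}$$
Applying $\partial_s\partial_b|_{b=a}$ to the main term gives $1$, for every $t$.

Cauchy's estimates in $t,s,a,b$ now prove (a). They also show that $F_0-\mathbf 1_{s>0}$ and its derivatives are $O(e^{-c|s|^{3/2}})$ for $s\neq0$. ∎

**Proof of Theorem 1(b).** Let $|s_0|\le L$, so that $1/\rho=\varepsilon^{-o(1)}$. By Lemma 8, the holomorphic map $U\mapsto\det(1-\mathsf A_s[U])$ is bounded by $\varepsilon^{-o(1)}$ on $\|U-1\|\le\rho$. It is therefore $\varepsilon^{-o(1)}$-Lipschitz on $\|U-1\|\le\rho/2$. Combining (10), (13) and Taylor's formula in $t$ gives
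$$D=\sum_{j<m}D_j+O(\varepsilon^{m-o(1)})\qquad(|s-s_0|\le\rho).$$

By Proposition 7 and Cauchy's estimates, $\widetilde F=\sum_{j<m}\widetilde F_j+O(\varepsilon^{m-o(1)})$ on the disc $|s-s_0|\le\rho/2$. The same holds for derivatives. Apply Lemma 6 on this disc with $B=\varepsilon^{-o(1)}$ to get
$$F(s_0)=\sum_{j<m}F_j(s_0,\omega)+O(\varepsilon^{m-o(1)}).$$
Use this with $m+1$ in place of $m$. By (a), $|F_m|\le C\varepsilon^me^{-A|s|}$. Also $\varepsilon^{1-o(1)}\le e^{-AL}$. This proves (3) for $|s|\le L$.

For $|s|>L$, Lemma 5 and (a) show that $F$ and $\sum_{j<m}F_j$ both differ from $\mathbf 1_{s>0}$ by at most $Ce^{-c|s|\sqrt L}$. This is at most $C\varepsilon^me^{-A|s|}$. ∎

**Proof of Theorem 1(c).** Let $\bar B=\frac1{n+1}\sum_{j=0}^nB_j$. It is independent of the processes $B_j-\bar B$. Replacing every $B_j$ by $B_j-\bar B$ in (1) multiplies $Z_n(\tau)$ by $e^{-\bar B(\tau)}$. So $X$ has an independent Gaussian summand of variance $\tau/((n+1)\sigma^2)\ge\delta^2/2$. Hence $|F''|\le C\delta^{-2}$.

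If $\tau\ge n^{1/2+\kappa}$, then $\delta^{-3}\asymp n\max(1,\theta)\le Cn^{3/2}$. By (2), $|F''|\le C\varepsilon^{-k}$ for some $k=k(\kappa)$.

Let $\Delta=F-\sum_{j<2m'}F_j$. Apply (3) with $(2m',2A)$ in the inequality
$$|\Delta'(s)|\le2\eta^{-1}\sup_{[s,s+\eta]}|\Delta|+\eta\sup|\Delta''|,\qquad\eta=\varepsilon^{m'}e^{-A|s|}.$$
This gives $|\Delta'(s)|\le C\varepsilon^{m'-k}e^{-A|s|}$. Take $m'\ge m+k$ and use (a) to discard the terms with $j\ge m$. ∎

## 6. The first terms: proof of Theorem 1(d)

By analyticity it suffices to derive identities for real $a<-1$ and $b>1$. For polynomial $U$, the atoms in (9) can then be reabsorbed by moving the lines to $\operatorname{Re}z=1$ and $\operatorname{Re}v=-1$.

**The leading term.** By (12), $D_0=\det(1-K_{\rm Ai}-(b-a)\mathcal B_{-a}\otimes\mathcal B_b)$ on $L^2(s,\infty)$. Therefore
$$D_0=F_{\rm GUE}(s)\big[1-e^{(b^3-a^3)/3-(b-a)s}-(b-a)\mathcal R(s;a,b)\big].$$
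So $D_0$ vanishes on the diagonal $a=b$, and $\partial_bD_0|_{a=b=\omega}=\nu$. This proves $F_0=F_{\rm BR}$.

**A generating series.** Put $P_j=\sum_{i=1}^k(z_i^j-v_i^j)$ and
$$\mathsf C=\det\Big[\frac1{z_i-v_j}\Big]_{i,j\le k},\qquad\Xi=\prod_{i=1}^k\frac{(z_i-a)(v_i-b)}{(z_i-b)(v_i-a)}.$$
For a polynomial $Q$ in the $P_j$, define
$$\langle Q\rangle=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int Q\,\mathsf C^2\,\Xi\,e^{P_3/3-sP_1}\prod_i\frac{dz_i\,dv_i}{(2\pi i)^2}.$$
This converges absolutely by Hadamard's inequality. Note that $\partial_s$ acts as multiplication of $Q$ by $-P_1$.

Symmetrize the Fredholm series of (9) in the $z_i$. As formal power series in $\beta,p_4,\dots$, we get
$$\sum_jD_j=\Big\langle\frac{\det[S(z_i-v_j)]}{\mathsf C}\prod_i\frac{G(z_i)}{G(v_i)}\,\exp\Big(\sum_{j\ge4}\frac{(-1)^{j-1}p_jP_j}j\Big)\Big\rangle.$$
The rational and trigonometric Cauchy determinant formulas show that the first factor is $\exp(\zeta(2)\beta^2P_1^2+O(\beta^4))$. With Euler's constant $\gamma_E$, and up to a term independent of $z$,
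$$\log G(z)=2\gamma_E\beta z+\zeta(2)\beta^2(a-b)z+\tfrac13\zeta(3)\beta^3\big[(z-a)^3+(z-b)^3\big]+O(\beta^4).$$
The deconvolution in (14) inserts the further factor
$$\Gamma(1-\beta P_1)^{-2}=\exp\big(-2\gamma_E\beta P_1-\zeta(2)\beta^2P_1^2-\tfrac23\zeta(3)\beta^3P_1^3+O(\beta^4)\big).$$
The terms $\gamma_E\beta P_1$ and $\beta^2P_1^2$ cancel. Thus $\sum F_j=\partial_s\partial_b\langle e^\Lambda\rangle|_{a=b=\omega}$, where
$$\begin{aligned}\Lambda={}&\sum_{j\ge4}\frac{(-1)^{j-1}p_jP_j}j+\zeta(2)\beta^2(a-b)P_1\\&+\frac{\zeta(3)\beta^3}3\big[2P_3-3(a+b)P_2+3(a^2+b^2)P_1-2P_1^3\big]+O(\beta^4).\end{aligned}\tag{17}$$

**Integration by parts.** We evaluate these averages by identities of Virasoro type; compare [ASvM]. Let
$$\mathsf L_j=\sum_i(z_i^j\partial_{z_i}+v_i^j\partial_{v_i}),\qquad\mathcal L_j=a^j\partial_a+b^j\partial_b.$$
For $0\le j\le3$, the product formulas for $\mathsf C$ and $\Xi$ give
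$$\mathsf L_j\log\mathsf C^2+\operatorname{div}\mathsf L_j=\mathbf 1_{j=3}P_1^2,\qquad(\mathsf L_j+\mathcal L_j)\log\Xi=\mathbf 1_{j=3}(a-b)P_1.$$
Integrating by parts, with $P_0=0$, we obtain
$$\mathcal L_j\langle Q\rangle=\big\langle(P_{j+2}-sP_j)Q+\mathsf L_jQ+\mathbf 1_{j=3}(P_1^2+(a-b)P_1)Q\big\rangle.$$
Take $Q=1$ with $j=0,1,2,3$, and then $Q=P_4$ with $j=0,2$. This yields
$$\langle P_2\rangle=\mathcal L_0D_0,\qquad\langle P_3\rangle=(\mathcal L_1-s\partial_s)D_0,\qquad\langle P_4\rangle=(\mathcal L_2+s\mathcal L_0)D_0,$$
$$\langle P_5\rangle=\big(\mathcal L_3-\partial_s^2+(a-b)\partial_s\big)D_0+s\langle P_3\rangle,$$
$$\langle P_4^2\rangle=(\mathcal L_2+s\mathcal L_0)\langle P_4\rangle-4s\langle P_3\rangle-4\langle P_5\rangle.$$

Suppose $\Psi(a,b)$ vanishes on the diagonal, and let $\varphi(\omega)=\partial_b\Psi|_{a=b=\omega}$. Then $\mathcal L_j\Psi$ also vanishes on the diagonal, and its $b$-derivative there is $\partial_\omega(\omega^j\varphi)$. The $b$-derivative of $(a-b)\Psi$ there is zero.

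Hence $\partial_b|_{a=b=\omega}$ sends $\langle P_2\rangle$ to $\partial_\omega\nu$, and $\langle P_j\rangle$ to $T_j\nu$ for $j=3,4,5$. It sends $\langle P_4^2\rangle$ to $(T_4^2-4sT_3-4T_5)\nu$, and $(a-b)\langle P_1\rangle$ to $0$. Substituting in (17) proves (d). ∎

## 7. Applications

**Proof of Corollary 2.** For fixed $\theta$, $F_j$ is $n^{-j/3}$ times a fixed function. By Theorem 1(b) and (c), it suffices to find the first $F_j$, $j\geq1$, that is not identically zero. By (15) and (16), $\nu$ decays rapidly as $s\to-\infty$, and $\nu-(s-\omega^2)$ decays rapidly as $s\to+\infty$. The same holds for their derivatives.

Thus $T_4\nu$ tends to $0$ at $-\infty$ and to $-4\omega^3$ at $+\infty$. So $F_1\not\equiv0$ if $\omega\ne0$.

If $\omega=0$, then $F_1=0$ because $\nu$ is even in $\omega$. By (d), $F_2=\partial_s\varphi$, where $\varphi(-\infty)=0$ and, as $s\to0$,
$$\varphi(s)=-\Big(\frac{p_5}5-\frac{p_4^2}8\Big)\partial_s^2\nu+\Big(\frac{p_5}5-\frac{3p_4^2}{16}\Big)s\nu+O(s^2).$$
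Both brackets are positive, since $p_5\ge p_4^2$. The density $\partial_s^2\nu$ is nonnegative. Also $\nu(0,0)=\int_{-\infty}^0F_0>0$, since $F_0$ is a continuous law with mean zero. So $\varphi(s)<0$ for small $s<0$, and $F_2\not\equiv0$. ∎

**Proof of Corollary 3.** Use the scaling in (III) and the expansion $\psi(q+\frac12)=\log q+\frac1{24q^2}+O(q^{-4})$. We find $\theta=\frac12+\sqrt{N/t}-x/t+o(1)$, and
$$\sigma^3\to\frac t2,\qquad\delta\to0,\qquad\omega\to\Big(\frac t2\Big)^{1/3}\frac xt,\qquad\mu-C_N\to-\frac t{24}-\frac{x^2}{2t}.$$
The constants in (3) are uniform. So (3) passes to the limit at continuity points, and then everywhere by right continuity.

When all $p_j$ with $j\geq4$ vanish, (d) gives $F_1=F_2=0$. At $\omega=0$ it gives $F_3=\frac23\zeta(3)\beta^3(F_0'''-sF_0')$, with $\beta^3=2/t$. This is not identically zero, because $\int s(F_0'''-sF_0')\,ds=-g(0)<0$. ∎

**Proof of Theorem 4.** Let $V(n)=\operatorname{Var}H_n(\tau)$. By (I) and the recursion (1), $H_{n+1}(\tau)-H_1(0)$ has the law of $H_n(\tau)$. Since $H_0(0)=0$, polarization gives the standard identity
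$$2\operatorname{Cov}(u_{n+1}(\tau),u_1(0))=V(n+1)-2V(n)+V(n-1).\tag{18}$$
In the stated range, $\varepsilon\asymp\tau^{-1/3}$ and $\omega$ is bounded. Integrating (3) with $m=5$ gives
$$V(n)=\sigma^2\Big[g(\omega)+\sum_{\mathsf m}\mathsf m\,g_{\mathsf m}(\omega)\Big]+O(\tau^{-1}).$$
Here $\mathsf m$ runs over the monomials of weights $1$ to $4$ in $\beta,p_4,\dots$. The functions $g_{\mathsf m}$ are smooth by Theorem 1(a).

In the main term, treat $n$ as a real variable and put $y=(n-\tau/\chi)/\ell$. The quantities $\theta$, $\tau^{-1/3}\sigma$ and $\tau^{(j-3)/3}p_j$ are fixed smooth functions of $n/\tau=1/\chi+y\ell/\tau$, and $\ell/\tau\asymp\tau^{-1/3}$. At $y=0$ we have $\theta=\alpha$, $\sigma=\sigma_0$ and $d\theta/dn=\chi/(2\sigma_0^3)$.

It follows that $\omega+y$, $\sigma/\sigma_0-1$ and every $\mathsf m$ are $O(\tau^{-1/3})$ in $C^2([-R-1,R+1])$, as functions of $y$. Since $g$ is even,
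$$V(n)=\sigma_0^2\big[g(y)+e_\tau(y)\big]+O(\tau^{-1}),\qquad\|e_\tau\|_{C^2}=O(\tau^{-1/3}).$$
So the right side of (18) equals $\sigma_0^2\ell^{-2}g''(y)+O(\tau^{-1})$. Since $\sigma_0^2=\chi\ell/2$, the theorem follows. ∎
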